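\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Symmetric linearly constrained frameworks]{Rigidity of symmetric linearly constrained frameworks in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} 52C25; 05C20; 05B35.\\
Key words and phrases: rigidity, linearly constrained framework, incidental symmetry, point group, equilibrium stress}

\begin{abstract}
A linearly constrained framework is a bar-joint framework in $\R^d$ whose joints must also stay in prescribed hyperplanes. Jackson, Nixon and Tanigawa characterised generic rigidity when every joint has at least $\lfloor d/2\rfloor$ such constraints, and Nixon, Schulze and Wall proposed extending this to symmetric frameworks. Under the same hypothesis we prove, in every dimension and for every finite group acting freely, that symmetric constraints can make a symmetric framework isostatic whenever arbitrary constraints can. The joints need not be generic: it is enough that any $d$ bars at a joint be linearly independent. We deduce a combinatorial characterisation of the symmetry-generic isostatic frameworks in $\R^3$ with at least one constraint at each joint. It holds for every point group acting freely on the joints, including the tetrahedral, octahedral and icosahedral groups. Apart from the counting conditions there are exactly five types of obstruction. For abelian point groups acting freely on joints and bars we also characterise infinitesimal rigidity.
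\end{abstract}

\maketitle

\section{Introduction}

A bar-joint \emph{framework} in $\R^d$ consists of a finite simple graph and a point of $\R^d$ for each vertex. Its edges are thought of as bars of fixed length, and it is \emph{rigid} if these lengths locally determine its shape. For generic points, rigidity is decided by the rank of a matrix and depends only on the graph \cite{AR}. The rigid graphs in the plane were found by Pollaczek-Geiringer \cite{PG} and Laman \cite{laman}. For $\R^3$, a recent preprint of Jackson and Tanigawa \cite{JT}, combined with \cite{CJT}, gives a combinatorial rank formula.

In a \emph{linearly constrained} framework some joints must also slide in given hyperplanes, which are recorded by loops in the graph. Streinu and Theran \cite{STh} solved the generic problem in the plane. In higher dimensions, Jackson, Nixon and Tanigawa \cite{JNT}, improving on \cite{CGJN}, solved it for graphs with at least $\lfloor d/2\rfloor$ loops at every vertex; see \cite{DGN} for later work. When $d=3$ this is the setting in which every joint is confined to a surface.

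Symmetric frameworks are not generic, and symmetry can create new stresses and motions. We study \emph{incidental} symmetry, where the motions need not share the symmetry of the framework. Character theory gives necessary conditions for a symmetric framework to be isostatic \cite{FG,cfgsw}. Sufficiency has usually been proved for one group, or one family of cyclic groups, at a time; see \cite{schulze,BS4,ST,LS} for the plane and \cite{NSWcyl} for the cylinder. Nixon, Schulze and Wall \cite{NSW} began the study of symmetric linearly constrained frameworks. They characterised the isostatic ones in the plane for rotation groups of order two or of odd order, and suggested that the results of \cite{JNT} might have symmetric versions in all dimensions.

We obtain such versions for free actions of arbitrary finite groups. Suppose that every vertex has at least $\lfloor d/2\rfloor$ loops. Our main results are as follows.
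\begin{itemize}
\item Take any symmetric placement in which every set of at most $d$ bars at a joint is linearly independent. If some choice of linear constraints makes it isostatic, then a symmetric choice does, and we determine when this happens (Theorem~\ref{thm:any}). For the trivial group this extends the independence criterion of \cite{JNT} to non-generic placements.
\item For every point group in $\R^3$ we characterise the symmetric isostatic graphs, by counting conditions and five types of forbidden subgraph (Theorem~\ref{thm:main}). For abelian point groups we also characterise infinitesimal rigidity (Theorem~\ref{thm:abelian}).
\item In every dimension and for every group, symmetry does not lower the generic rank if the quotient graph is simple (Theorem~\ref{thm:simple} and Corollary~\ref{cor:rank}).
\end{itemize}

The proofs for isostatic frameworks use neither recursive constructions nor the irreducible representations of the group. In Section~\ref{sec:choose} we orient the graph and use the orientation to choose the linear constraints. The equilibrium equations then become triangular, apart from some blocks which are governed by a maximum principle. A stress that survives is unique up to scale on each component of a $(d+1)$-regular subgraph, so the stabiliser of the component acts on it by signs. This is why non-abelian groups cause no extra difficulty. The stressed regular graphs are classified in Section~\ref{sec:regular}, and the characterisations follow in Section~\ref{sec:main}.

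We do not solve the symmetric problem in $\R^3$ for graphs with unconstrained vertices, or for actions with fixed vertices. Likewise, our results do not contain the planar theorems of \cite{NSW}, which allow unconstrained vertices.

\section{Rigidity theory}\label{sec:basics}

Throughout, $d\geq 2$ and $G=(V,E,L)$ is a finite \emph{looped simple graph}: $(V,E)$ is a simple graph and $L$ is a set of loops, several of which may share a vertex. The words edge, degree and regular refer to $(V,E)$ only. We write $\ell(v)$ for the number of loops at $v$, and $i(X)$ for the number of edges and loops induced by $X\subseteq V$. We call $G$ \emph{sparse} if $i(X)\leq d|X|$ for all $X\subseteq V$, and \emph{tight} if also $i(V)=d|V|$.

\subsection{Linearly constrained frameworks}

A \emph{linearly constrained framework} $(G,p,q)$ in $\R^d$ has a position $p_v\in\R^d$ for each vertex $v$ and a normal $q_l\in\R^d$ for each loop $l$. Its \emph{rigidity matrix} $R(G,p,q)$ has $d$ columns for each vertex. The row $r_{uv}$ of an edge $uv$ has $p_u-p_v$ in the columns of $u$ and $p_v-p_u$ in those of $v$. The row of a loop $l$ at $v$ has $q_l$ in the columns of $v$. All other entries are zero. We use the notation $r_{uv}$ for non-adjacent pairs too. The framework is \emph{infinitesimally rigid} if the rank is $d|V|$, \emph{independent} if the rows are linearly independent, and \emph{isostatic} if both hold.

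A \emph{stress} is a real or complex row dependence, that is, a function $\omega$ on $E\cup L$ with
\begin{equation}\label{eq:equil}
\sum_{uv\in E}\omega_{uv}(p_v-p_u)+\sum_{l\text{ at }v}\omega_lq_l=0\qquad\text{for all }v\in V.
\end{equation}
A \emph{bar stress} is a stress that vanishes on $L$. The vectors $p_v-p_u$ with $uv\in E$ are the \emph{bars at $v$}. We say that $p$ is \emph{spread at $v$} if every set of at most $d$ bars at $v$ is linearly independent, and \emph{spread} if this holds at every vertex. If $p$ is spread at $v$, then a bar stress is either zero on all edges at $v$ or non-zero on at least $d+1$ of them.

\subsection{Symmetric linearly constrained frameworks}

Let $\Gamma$ be a finite subgroup of $O(d)$. In this paper a \emph{$\Gamma$-symmetric graph} is a looped simple graph on which $\Gamma$ acts by automorphisms, \emph{freely on the vertices}. The action on the loops is then free as well. An edge is \emph{fixed} if some element of $\Gamma$, necessarily an involution, exchanges its ends. We say that $G$ has \emph{simple quotient} if each vertex and its neighbours lie in pairwise distinct orbits.

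A framework on $G$ is \emph{symmetric} if $p_{\gamma v}=\gamma p_v$ and $q_{\gamma l}=\gamma q_l$ for all $\gamma\in\Gamma$. Let $K$ be the field generated by the entries of the matrices in $\Gamma$. A symmetric framework is \emph{$\Gamma$-generic} if the coordinates of $p$ and $q$ on a set of orbit representatives are algebraically independent over $K$. Such frameworks have maximum rank among the symmetric ones. We call $G$ \emph{$\Gamma$-independent}, \emph{$\Gamma$-rigid} or \emph{$\Gamma$-isostatic} if its $\Gamma$-generic frameworks are respectively independent, infinitesimally rigid or isostatic.

The involutions in $O(3)$ are the half-turns, the reflections and the inversion $-I$. An element of finite order at least three has the form
\begin{equation}\label{eq:axis}
(w,z)\mapsto(e^{i\theta}w,\pm z),\qquad \sin\theta\neq0,
\end{equation}
in suitable orthonormal coordinates $\R^3=\C\times\R$. It is a rotation or a rotoreflection according to the sign, and the line $w=0$ is its \emph{axis}.

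\section{Necessary conditions for isostatic frameworks}\label{sec:nec}

\subsection{Counting conditions}

The first lemma is a case of the character count of Fowler and Guest \cite{FG}; compare \cite[Section~3]{NSW}.

\begin{lem}\label{lem:count}
A $\Gamma$-independent graph is sparse. A $\Gamma$-isostatic graph is tight and has no fixed edges.
\end{lem}

\begin{proof}
The rows induced by $X$ are supported on $d|X|$ columns, which gives the counts. The rigidity matrix of a symmetric framework intertwines the action $(\gamma\dot p)_{\gamma v}=\gamma\dot p_v$ on $(\R^d)^V$ with the permutation action on $\R^{E\cup L}$. If the matrix is invertible, the two actions have the same traces. An element $\gamma\neq I$ fixes no vertex, so its trace is zero in the first action. Hence it fixes no edge.
\end{proof}

\subsection{Obstructions in $\R^3$}

Let $\Gamma\subset O(3)$. An \emph{obstruction} in a $\Gamma$-symmetric graph is a connected $4$-regular subgraph of one of the following types.
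\begin{enumerate}[(a)]
\item The complete graph $K_5$.
\item An octahedron $K_{2,2,2}$ whose three pairs of opposite vertices are each exchanged by the same half-turn in $\Gamma$.
\item An \emph{even doubled cycle}. Here $\sigma\in\Gamma$ is a reflection or the inversion, $k\geq4$ is even, and there are $k$ disjoint pairs $\{v_j,\sigma v_j\}$, $j\in\mathbb Z/k\mathbb Z$, each completely joined to the next.
\item A component of the graph formed by the orbits of four edges $\{u,g_jv\}$, $1\leq j\leq4$, where $u$ and $v$ lie in different orbits and the distinct matrices $g_1,\dots,g_4\in\Gamma$ are affinely dependent.
\item A component of the graph formed by the orbits of two edges $\{v,gv\}$ and $\{v,hv\}$, where $g,h\in\Gamma$ have order at least three and the same axis, $h\neq g^{\pm1}$, and either both are rotations or the graph is bipartite.
\end{enumerate}
An obstruction of type (e) in which $g$ and $h$ are both rotations will be called a \emph{ring}.

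\begin{lem}\label{lem:obs}
Every obstruction has a non-zero bar stress in a $\Gamma$-generic placement.
\end{lem}

\begin{proof}
In type (a) there are ten rows, of rank at most $15-6$.

Type (b) is Bricard's octahedron \cite{Bricard}. The velocity assignments negated by the half-turn form a space of dimension $9$, and the edge functions negated by it form a space of dimension $6$. The first space contains two translations and two infinitesimal rotations. So this block of the rigidity matrix has rank at most $5$, and there is a stress negated by the half-turn.

In type (c), let $uv$ join pair $j$ to pair $j+1$. If $\sigma=-I$, put $\omega_{uv}=(-1)^j$. If $\sigma$ is the reflection with unit normal $n$, put $\omega_{uv}=(-1)^j/(z_uz_v)$, where $z_v=n\cdot p_v$. The two edges from a vertex $v$ to an adjacent pair contribute $\pm2p_v$ to \eqref{eq:equil} in the first case and $\pm2n/z_v$ in the second. The two pairs adjacent to $v$ give opposite signs.

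In type (d), take $(c_j)\neq0$ with $\sum c_j=0$ and $\sum c_jg_j=0$, and put $\omega=c_j$ on the $j$th edge orbit. Equilibrium holds at $u$. Transposing gives $\sum c_jg_j^{-1}=0$, so it also holds at $v$.

In type (e), let $\eps:\langle g,h\rangle\to\{\pm1\}$ be a homomorphism. For an edge function on the component of $v$ with $\omega_{\gamma e}=\eps(\gamma)\omega_e$, the equilibrium equations reduce to
\begin{equation}\label{eq:loops}
\omega_{v,gv}A_gp_v+\omega_{v,hv}A_hp_v=0,\qquad\text{where } A_g=(I-g)+\eps(g)(I-g^{-1}).
\end{equation}
In the coordinates \eqref{eq:axis} for $g$,
\begin{equation}\label{eq:Ag}
A_g(w,z)=\begin{cases}
((2-2\cos\theta)w,\,0)&\text{if $\eps(g)=1$ and $g$ is a rotation},\\
((2-2\cos\theta)w,\,4z)&\text{if $\eps(g)=1$ and $g$ is a rotoreflection},\\
(-2i\sin\theta\, w,\,0)&\text{if $\eps(g)=-1$}.
\end{cases}
\end{equation}
For a ring take $\eps$ trivial. For a bipartite graph we may take $\eps(g)=\eps(h)=-1$. In both cases $A_g$ and $A_h$ are proportional, so \eqref{eq:loops} has a non-zero solution.
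\end{proof}

\section{Choosing the linear constraints}\label{sec:choose}

In this section $d$ and $\Gamma$ are arbitrary and $p$ need not be generic. We start with an invariant form of Hakimi's orientation theorem \cite{Hakimi}.

\begin{lem}\label{lem:orient}
Let $G$ be a $\Gamma$-symmetric graph with no fixed edges. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is sparse;
\item $i(X)\leq d|X|$ for every $\Gamma$-invariant set $X\subseteq V$;
\item $E$ has a $\Gamma$-invariant orientation in which each vertex $v$ has out-degree at most $d-\ell(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (iii) implies (i) and (i) implies (ii). Assume (ii), and give each vertex orbit $\Gamma v$ a supply of $d-\ell(v)\geq0$ tokens. All orbits of vertices, edges and loops have size $|\Gamma|$. So (ii) is Hall's condition for giving each edge orbit its own token from an incident vertex orbit. Direct one edge of each orbit away from an end in the orbit that supplied its token, and extend by $\Gamma$. This is consistent because no edge is fixed. Each token used gives every vertex of its orbit exactly one outgoing edge.
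\end{proof}

The next proposition is the key step of the paper.

\begin{prop}\label{prop:key}
Let $G$ be a sparse $\Gamma$-symmetric graph with no fixed edges and at least $\lfloor d/2\rfloor$ loops at every vertex. Let $p$ be symmetric and spread. Then there are symmetric normals $q$ and a $\Gamma$-invariant $(d+1)$-regular subgraph $Z$ of $(V,E)$, possibly empty, such that every non-zero stress of $(G,p,q)$ restricts to a non-zero bar stress of $(Z,p)$.
\end{prop}

\begin{proof}
Fix an orientation as in Lemma~\ref{lem:orient}. We may add orbits of loops, since a stress extends by zero to the new loops. So assume that each vertex $v$ has out-degree exactly $d-\ell(v)$. Note that
\begin{equation}\label{eq:half}
d-\ell(v)\leq\ell(v)+1.
\end{equation}
At one vertex $v$ of each orbit we will choose a subspace $N_v\subseteq\R^d$ of dimension $\ell(v)$. We take a basis of $N_v$ as the normals at $v$, and extend by symmetry.

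\medskip
\emph{Step 1: the triangular part.} Start with $X=V$. Suppose that some $v\in X$ has at most $\ell(v)$ incoming edges with tail in $X$. The bars of these edges and of the edges leaving $v$ are linearly independent, as there are at most $d$ of them. Choose $N_v$ to contain the bars of these incoming edges and to be complementary to the span of the outgoing bars. Remove $\Gamma v$ from $X$, and repeat for as long as possible.

We claim that, at every stage, each stress of the eventual framework vanishes on all edges with tail outside $X$. Suppose this holds when $\Gamma v$ is about to be removed. In the equation \eqref{eq:equil} at $v$, the loops and the incoming edges contribute a vector in $N_v$. The outgoing bars are independent modulo $N_v$, so the stress vanishes on the edges leaving $v$. The same holds at each $\gamma v$, and the claim follows by induction.

When the process stops, each $v\in X$ has at least $\ell(v)+1$ incoming edges from $X$. By \eqref{eq:half} it has at most $\ell(v)+1$ outgoing edges. Summing over $X$ forces equality throughout. Thus no edge leaves $X$, and in the subgraph $Z$ of $(V,E)$ induced by $X$ every vertex has in-degree and out-degree $\ell(v)+1=(d+1)/2$. By the claim, every stress vanishes on the edges outside $Z$.

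\medskip
\emph{Step 2: the equations on $Z$.} The $d+1$ bars of $Z$ at a vertex $v\in X$ satisfy a linear relation which is unique up to scale and has no zero coefficient. Write it as
\[
\sum_e w_{v,e}=0,\qquad w_{v,e}=\mu_{v,e}(p_v-p_u)\quad\text{for } e=uv,
\]
with the real numbers $\mu_{v,e}$ chosen to be $\Gamma$-invariant. For an edge $e$ of $Z$ directed from $u$ to $v$, put $h_e=\mu_{u,e}/\mu_{v,e}$.

Let $\alpha$ be a non-negative invariant function on the edges of $Z$ that sums to $1$ over the edges entering each vertex. We will specify it in Step~3. Define
\[
N_v=\Big\{\sum_{e\text{ enters }v}x_ew_{v,e}\ :\ \sum_{e\text{ enters }v}\alpha_ex_e=0\Big\},
\]
where the sums are over edges of $Z$. This space has dimension $\ell(v)$.

Let $\omega$ be a stress. Equilibrium at $v\in X$ says that
\begin{equation}\label{eq:local}
\sum_{e\text{ at }v}\frac{\omega_e}{\mu_{v,e}}\,w_{v,e}=\sum_{e\text{ enters }v}x_ew_{v,e}
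\end{equation}
for some scalars $x_e$ with $\sum\alpha_ex_e=0$. By uniqueness of the relation at $v$, there is a scalar $c_v$ such that $\omega_e/\mu_{v,e}$ equals $c_v$ if $e$ leaves $v$ and equals $c_v+x_e$ if $e$ enters $v$. Comparing the two ends of an edge $e$ from $u$ to $v$ gives $x_e=h_ec_u-c_v$. Hence
\begin{equation}\label{eq:mean}
c_v=\sum_{e:\,u\to v}\alpha_eh_ec_u\qquad\text{for all }v\in X.
\end{equation}

\medskip
\emph{Step 3: the choice of $\alpha$.} We choose $\alpha$ so that \eqref{eq:mean} forces $x_e=0$ for every edge $e$ of $Z$. We treat each component $D$ of the quotient digraph $Z/\Gamma$ separately. Since in-degrees equal out-degrees, $D$ is strongly connected, and so is each component of $Z$.

\emph{Case (1):} Some directed cycle $Y$ of $D$, possibly of length one, has $\kappa:=\prod_{e\in Y}|h_e|\neq1$. Select one edge entering each vertex of $D$. At a vertex of $Y$ select the edge of $Y$, and at any other vertex select the last edge of a shortest directed path from $Y$. Let $\alpha$ be $1$ on the lifts of the selected edges and $0$ on the other edges over $D$. Then \eqref{eq:mean} says that $c_v=h_ec_u$ along each such lift. The lifts of the edges of $Y$ form directed cycles, each covering $Y$ some number $m\geq1$ of times. On such a cycle $|c_v|=\kappa^m|c_v|$, so $c_v=0$. Following the selected edges, we find that $c$ vanishes at every vertex over $D$. Hence $x$ vanishes on every edge over $D$.

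\emph{Case (2):} The product of $|h_e|$ around every directed cycle of $D$ is $1$. As $D$ is strongly connected, there is a positive invariant function $s$ on the vertices over $D$ with $|h_e|=s_v/s_u$ for each edge $e$ from $u$ to $v$. Let $\alpha$ be constant. In a component of $Z$ over $D$, choose $v$ to maximise $|c_v|/s_v$. Then $|h_ec_u|\leq|c_v|$ for every edge $e$ from $u$ to $v$, and by \eqref{eq:mean} the mean of the numbers $h_ec_u$ is $c_v$. So they all equal $c_v$, and each such $u$ also attains the maximum. By strong connectivity, $x$ vanishes on the whole component.

Thus the right side of \eqref{eq:local} is always zero, and $\omega$ restricts to a bar stress of $Z$. If this restriction is zero, then $\omega$ vanishes on $E$. It then vanishes on $L$, because the normals at each vertex are independent.
\end{proof}

\begin{thm}\label{thm:any}
Let $\Gamma$ be any finite subgroup of $O(d)$. Let $G$ be a $\Gamma$-symmetric graph with no fixed edges and at least $\lfloor d/2\rfloor$ loops at every vertex, and let $p$ be symmetric and spread. The following are equivalent:
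\begin{enumerate}[(i)]
\item $(G,p,q)$ is independent for some symmetric $q$;
\item $(G,p,q)$ is independent for some $q$;
\item $G$ is sparse and no $(d+1)$-regular subgraph has a non-zero bar stress at $p$.
\end{enumerate}
The same holds with `isostatic' and `tight' in place of `independent' and `sparse'.
\end{thm}

\begin{proof}
Clearly (i) implies (ii) and (ii) implies (iii). Proposition~\ref{prop:key} shows that (iii) implies (i). The last statement follows by counting rows.
\end{proof}

When $d$ is even, a sparse graph with at least $d/2$ loops at every vertex has no $(d+1)$-regular subgraph. So in that case sparsity alone is sufficient, for every spread symmetric placement.

\section{Stressed regular graphs}\label{sec:regular}

We now find the graphs $Z$ that have a bar stress in a $\Gamma$-generic placement. We may assume that $d$ is odd.

\subsection{Coplanar joints}

The joints of a $\Gamma$-generic placement are distinct, and no three are collinear. Indeed, three joints in one orbit lie on a sphere, and in any other triple some joint is generic over the other two.

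\begin{lem}\label{lem:coplanar}
Let $d=3$ and let $p$ be $\Gamma$-generic. If four distinct joints are coplanar and do not all lie in one orbit, then they have the form $x,\sigma x,y,\sigma y$, where $\sigma\in\Gamma$ is a reflection or the inversion.
\end{lem}

\begin{proof}
A joint whose orbit contains none of the other three is generic over them, so it is not in their plane. Hence the joints are $x,gx,y,hy$ with $g,h\neq I$ and with $x,y$ in different orbits. Then $\det[(g-I)x,(h-I)y,x-y]$ vanishes identically in $x$ and $y$. Its part of degree two in $x$ gives $\det[gx,w,x]=0$ for all $x$ and all $w$ in the image of $h-I$. For such a vector $w\neq0$, the map $g$ therefore preserves every plane containing the line $\R w$. So $g$ is $-I$, the reflection with normal $w$, or the half-turn about $w$.

Suppose $g\neq-I$. Then the image of $h-I$ is the line $\R w$, so $h$ is the reflection with normal $w$. Exchanging the roles of $g$ and $h$ shows that $g$ is a reflection, and so $g=h$. The case $h\neq-I$ is symmetric, and otherwise $g=h=-I$.
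\end{proof}

\begin{lem}\label{lem:spread}
Let $d=3$, let $G$ be a $\Gamma$-symmetric graph with no fixed edges, and let $p$ be $\Gamma$-generic. Suppose that $\Gamma v$ induces at most two edge orbits and that $v$ lies on no ring. Then $p$ is spread at $v$.
\end{lem}

\begin{proof}
Suppose that $v$ is coplanar with three of its neighbours. As no edge is fixed, Lemma~\ref{lem:coplanar} shows that all three lie in $\Gamma v$. We may therefore name them $gv$, $g^{-1}v$ and $hv$, where $g$ and $h$ have order at least three and $h\neq g^{\pm1}$. The points $x,gx,g^{-1}x,hx$ are then coplanar for every $x$. Write $x=(w,z)$ in the coordinates \eqref{eq:axis} for $g$.

If $g$ is a rotation, then $h$ preserves the coordinate $z$. So $h$ is a rotation about the same axis and $v$ lies on a ring, a contradiction.

If $g$ is a rotoreflection, the plane through $x,gx,g^{-1}x$ has normal $(2zw,(\cos\theta-1)|w|^2)$. Writing $(h-I)x=(w',z')$, we obtain the polynomial identity
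\[
2z\operatorname{Re}(\bar ww')+(\cos\theta-1)|w|^2z'=0.
\]
Hence $z'=kz$ for a constant $k$. Since $h$ is orthogonal of order at least three, $k\in\{0,-2\}$ and $h(w,z)=(e^{i\varphi}w,(1+k)z)$ for some $\varphi$. The identity becomes $2(\cos\varphi-1)+k(\cos\theta-1)=0$. This gives $h=I$ or $h=g^{\pm1}$, again a contradiction.
\end{proof}

\subsection{Neighbourhoods in a stressed graph}\label{subsec:nbhd}

For the rest of this section, $Z$ is a $(d+1)$-regular $\Gamma$-symmetric simple graph with no fixed edges, and $p$ is $\Gamma$-generic. We let $C$ be a component of $Z$ on which $p$ is spread and which has a non-zero bar stress $\omega$. We may take $\omega$ to be real. Let $\Delta$ be the stabiliser of $C$ in $\Gamma$. Two vertices of $C$ lie in the same $\Gamma$-orbit exactly when they lie in the same $\Delta$-orbit.

A bar stress of $C$ that vanishes on one edge vanishes on all adjacent edges, and hence everywhere. So $\omega$ is nowhere zero and unique up to scale. It follows that there is a homomorphism $\eps:\Delta\to\{\pm1\}$, the \emph{sign} of $C$, with $\omega_{\gamma e}=\eps(\gamma)\omega_e$ for all $\gamma\in\Delta$.

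The next lemma adapts the usual argument for $1$-extensions \cite{TW}. Its non-symmetric counterpart is contained in the work of Jackson and Jord\'an \cite{JJ} on graphs of small degree.

\begin{lem}\label{lem:nbhd}
Suppose that no edge of $C$ has both ends in one orbit, and that either $d=3$ or $Z$ has simple quotient. Let $v$ be a vertex of $C$ whose neighbours are affinely independent. Then any two neighbours of $v$ are adjacent, or are exchanged by some $\gamma\in\Delta$ with $\eps(\gamma)=-1$.
\end{lem}

\begin{proof}
Let $a_0,\dots,a_d$ be the neighbours of $v$, and write $p_v=\sum\lambda_ip_{a_i}$ with $\sum\lambda_i=1$. Scale $\omega$ so that $\omega_{va_i}=\lambda_i$. A direct calculation gives
\[
\sum_i\lambda_ir_{va_i}=\sum_{i<j}\lambda_i\lambda_jr_{a_ia_j}.
\]
Put $\hat r_{ab}=\sum_{\gamma\in\Delta}\eps(\gamma)r_{\gamma a,\gamma b}$, and let $W$ be the span of the rows of $C-\Delta v$. As $\omega$ is a stress, $\sum_{i<j}\lambda_i\lambda_j\hat r_{a_ia_j}\in W$. The space $W$ and the vectors $\hat r_{a_ia_j}$ are defined over the field generated over $K$ by the joints outside $\Gamma v$. Since $p_v$ is generic over this field, the products $\lambda_i\lambda_j$ are linearly independent over it. Therefore
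\begin{equation}\label{eq:span}
\hat r_{ab}\in W\quad\text{for all distinct neighbours $a,b$ of $v$}.
\end{equation}

Call a pair $\{a,b\}$ of neighbours \emph{open} if it violates the conclusion of the lemma. Let $\bar C=C/\Delta$ be the quotient multigraph, and denote images in $\bar C$ by bars. We claim that if $\{a,b\}$ is open and $c$ is a third neighbour of $v$, then the component of $\bar C-\bar v$ containing $\bar c$ contains neither $\bar a$ nor $\bar b$.

To prove this, form $C'$ from $C-\Delta v$ by adding the orbit of $ab$. By \eqref{eq:span}, $C'$ has a bar stress that is non-zero on every new edge. All degrees in $C'$ are at most $d+1$. It is enough to show that the component $C''$ of $C'$ containing $ab$ is disjoint from $\Delta c$.

\emph{Case (1):} The new edges are not fixed. Then $p$ is spread on $C'$. For $d=3$ this follows from Lemma~\ref{lem:spread}. If $Z$ has simple quotient, then a vertex of $C'$ and its neighbours lie in distinct orbits, apart from at most one pair of neighbours. That pair has distinct positions, and the other joints are generic over it. So $p$ is spread in this case too. It follows that every edge of $C''$ is stressed and every vertex of $C''$ has degree $d+1$. But the vertices of $\Delta c$ have lost more edges than they have gained, so they are not in $C''$.

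\emph{Case (2):} The new edges are fixed. Then $d=3$ and $b\in\Delta a$. Each vertex of $\Delta a$ has lost at least two edges and gained one, which is stressed. No three joints are collinear, so this vertex has exactly three edges in $C'$ and all three are stressed. In particular $c\notin\Delta a$. At every other vertex of $C'$ the placement is still spread. So all edges of $C''$ are stressed, and its vertices outside $\Delta a$ have degree four. Again $C''$ avoids $\Delta c$, and the claim is proved.

Now suppose that $\{a,b\}$ is open, and let $c$ be a third neighbour. By the claim, $a$ and $c$ are non-adjacent and lie in different orbits, so $\{a,c\}$ is open too. Applying the claim to both pairs shows that the component of $\bar C-\bar v$ containing $\bar a$ is joined to $\bar v$ by a single edge. This is impossible, since all degrees in $\bar C$ are even.
\end{proof}

\begin{cor}\label{cor:clique}
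If $Z$ has simple quotient, then $C=K_{d+2}$.
\end{cor}

\begin{proof}
The neighbours of a vertex lie in distinct orbits. They are therefore affinely independent, and pairwise adjacent by Lemma~\ref{lem:nbhd}.
\end{proof}

\subsection{The classification in $\R^3$}

\begin{prop}\label{prop:classify}
If $d=3$, then $C$ is an obstruction.
\end{prop}

\begin{proof}
\emph{Case (1): $C$ has one vertex orbit.} The neighbours of a vertex $v$ are $g^{\pm1}v$ and $h^{\pm1}v$, where $g$ and $h$ have order at least three and $h\neq g^{\pm1}$. By \eqref{eq:loops} and genericity, $A_gx$ and $A_hx$ are parallel for every $x$. Both maps have rank at least two, so they are proportional. By \eqref{eq:Ag}, $g$ and $h$ have the same axis and $\eps(g)=\eps(h)$. If this sign is $-1$, then $C$ is bipartite. If it is $1$, then $g$ and $h$ are both rotations or both rotoreflections. The second alternative gives $A_g=A_h$ and so $h=g^{\pm1}$, which is excluded. Hence $C$ has type (e).

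\medskip
Assume from now on that $C$ has at least two vertex orbits. We show first that no edge lies within an orbit. Otherwise, as $C$ is connected, some vertex $v$ has neighbours $gv,g^{-1}v,a,b$ with $a,b\notin\Delta v$. Equilibrium at $v$ and genericity give
\[
\det[A_gx,\ p_a-x,\ p_b-x]=0\qquad\text{for all }x\in\R^3.
\]
The part linear in $x$ shows that $p_a\times p_b$ is orthogonal to the image of $A_g$, and so lies on the axis of $g$. The generic point $p_a$ is not orthogonal to this axis. Hence $p_a\times p_b=0$, which forces $p_b=-p_a$. The quadratic part now gives $\det[A_gx,x,p_a]=0$ for all $x$. As $p_a$ is generic, $A_gx$ is parallel to $x$ for all $x$. So $A_g$ is scalar, contrary to \eqref{eq:Ag}.

\medskip
\emph{Case (2): Some vertex $v$ has non-coplanar neighbours.} We apply Lemma~\ref{lem:nbhd}. Neighbours in different orbits are adjacent, and neighbours in the same orbit are exchanged by an involution of sign $-1$. There cannot be three neighbours $a,ga,ha$ in one orbit, since $g$, $h$ and $hg^{-1}$ cannot all have sign $-1$. If the four neighbours lie in distinct orbits, then $C=K_5$.

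Otherwise the neighbours are $a,ga,b,c$, where $g$ is an involution and $b,c\notin\Delta a$. Then $a$ and $ga$ both have neighbourhood $\{v,gv,b,c\}$. This set is therefore invariant under $g$, so $c=gb$. The six vertices $v,gv,a,ga,b,gb$ span an octahedron, which must be all of $C$. Since $a,ga,b,gb$ are not coplanar, $g$ is a half-turn. So $C$ has type (b).

\medskip
\emph{Case (3): Every vertex has coplanar neighbours, and the neighbours of some vertex $u$ lie in one orbit.} Call them $g_1v,\dots,g_4v$, and put $c_j=\omega_{u,g_jv}$. The point $p_u$ is generic over $p_v$, so it is not in the plane of its neighbours. Hence $(c_j)$ is the affine dependence of the points $g_jp_v$, which is unique up to scale. In the same way, equilibrium at $v$ shows that $(\eps(g_j)c_j)$ is the affine dependence of the points $g_j^{-1}p_u$. So the ratios of the $c_j$ lie in $K(p_u)\cap K(p_v)=K$. Since $p_v$ is generic over $K$, we get $\sum c_j=0$ and $\sum c_jg_j=0$. So $C$ has type (d).

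\medskip
\emph{Case (4): Every vertex has coplanar neighbours, not all in one orbit.} By Lemma~\ref{lem:coplanar}, the neighbourhood of each vertex $v$ is $\{a,\sigma_va,b,\sigma_vb\}$, where $a$ and $b$ lie in different orbits and $\sigma_v$ is a reflection or the inversion. Then $a$ is adjacent to both $v$ and $\sigma_vv$, so $\sigma_a=\sigma_v$. Thus $\sigma_v=\sigma$ is constant on $C$, and $C$ is a cyclic sequence of pairs $\{v_j,\sigma v_j\}$, each completely joined to the next.

The relation among the four bars at each vertex is unique up to scale, so it is the one found for type (c) in the proof of Lemma~\ref{lem:obs}. Hence, on the edges $uv$ between pairs $j$ and $j+1$, the stress is $c_j$ if $\sigma=-I$ and $c_j/(z_uz_v)$ if $\sigma$ is a reflection, for constants $c_j=-c_{j-1}\neq0$. So the number of pairs is even and $C$ has type (c).
\end{proof}

\section{Symmetric isostatic and rigid graphs}\label{sec:main}

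\subsection{Isostatic graphs}

We now combine the last two sections.

\begin{thm}\label{thm:main}
Let $\Gamma$ be any finite subgroup of $O(3)$, and let $G$ be a $\Gamma$-symmetric graph with at least one loop at every vertex. Then $G$ is $\Gamma$-isostatic if and only if it is tight, has no fixed edges and contains no obstruction. If $G$ has no fixed edges, then it is $\Gamma$-independent if and only if it is sparse and contains no obstruction.
\end{thm}

\begin{proof}
Necessity follows from Lemmas~\ref{lem:count} and~\ref{lem:obs}. Conversely, let $G$ be sparse with no fixed edges and no obstruction, and let $p$ be $\Gamma$-generic. By sparsity each vertex orbit induces at most two edge orbits, so $p$ is spread by Lemma~\ref{lem:spread}. Take $q$ and $Z$ from Proposition~\ref{prop:key}. By Proposition~\ref{prop:classify}, no component of $Z$ has a non-zero bar stress. So $(G,p,q)$ is independent, and it is isostatic if $G$ is tight.
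\end{proof}

For example, let $\Gamma$ be a rotation group of odd order, and hence cyclic. Any four of its elements are affinely dependent. So $G$ is $\Gamma$-isostatic exactly when it is tight and $K_5$-free, has at most three edge orbits between any two vertex orbits, and has at most one edge orbit within any vertex orbit.

\begin{thm}\label{thm:simple}
Let $\Gamma$ be any finite subgroup of $O(d)$. Let $G$ be a $\Gamma$-symmetric graph with simple quotient and at least $\lfloor d/2\rfloor$ loops at every vertex. Then $G$ is $\Gamma$-independent if and only if it is sparse and $K_{d+2}$-free. It is $\Gamma$-isostatic if and only if it is tight and $K_{d+2}$-free.
\end{thm}

\begin{proof}
Necessity holds by Lemma~\ref{lem:count} and because $K_{d+2}$ has a non-zero bar stress in every placement. For sufficiency, note that $G$ has no fixed edges and that its $\Gamma$-generic placements are spread. Apply Proposition~\ref{prop:key} and Corollary~\ref{cor:clique}.
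\end{proof}

\subsection{Rigid graphs}

We need one observation. Let $H$ be a sparse $\Gamma$-symmetric graph with at least $\lfloor d/2\rfloor$ loops at every vertex, and let $C$ be a connected $(d+1)$-regular subgraph. Then $d$ is odd, $C$ is induced, and $V(C)$ is a minimal non-empty set with $i(X)=d|X|$. In a sparse graph the sets satisfying this equation are closed under intersection. So any two translates of $C$ are equal or disjoint.

\begin{cor}\label{cor:rank}
Let $G$ be a $\Gamma$-symmetric graph with at least $\lfloor d/2\rfloor$ loops at every vertex. Suppose that $G$ has simple quotient, or that $d=3$ and $G$ has no fixed edges and no obstructions of types (b)--(e). Then the $\Gamma$-generic rigidity matrix of $G$ has a $\Gamma$-invariant row basis, and its rank equals the generic rank of $G$ without symmetry.
\end{cor}

\begin{proof}
Let $H$ be a maximal invariant spanning subgraph that is sparse and $K_{d+2}$-free and has at least $\lfloor d/2\rfloor$ loops at every vertex. By Theorems~\ref{thm:main} and~\ref{thm:simple}, $H$ is independent in a $\Gamma$-generic framework, and hence in a generic one. We show that in both frameworks its rows span the row of each edge or loop $e$ outside $H$.

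Suppose that $H+\Gamma e$ is not sparse. By Lemma~\ref{lem:orient}, some invariant set $X$ violates the count. Since all orbits have size $|\Gamma|$, this set induces $e$ and exactly $d|X|$ members of $H$. Their rows span every row supported on $X$.

Otherwise $H+\Gamma e$ is sparse and contains a copy of $K_{d+2}$ through $e$. The stabiliser of this copy is trivial. This is clear for a simple quotient, while for $d=3$ a non-trivial stabiliser would have order five and make the copy a ring. By the observation above, the copy contains no other edge of $\Gamma e$. Its bar stress therefore expresses the row of $e$ in terms of rows of $H$.
\end{proof}

For abelian groups in $\R^3$ we can allow all the obstructions. Let $\chi:\Gamma\to\C^*$ be a character. A \emph{$\chi$-stress} is a stress with $\omega_{\gamma e}=\chi(\gamma)\omega_e$ for all $\gamma\in\Gamma$ and $e\in E\cup L$. Let $C$ be an obstruction in a sparse graph with no fixed edges and a loop at every vertex. We call $C$ a \emph{$\chi$-obstruction} if the edges of its translates support a non-zero $\chi$-stress in a $\Gamma$-generic placement.

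This condition is explicit. If $C$ is not a ring, then the placement is spread on $C$ by Lemma~\ref{lem:spread}. So $C$ has a sign $\eps$ as in Section~\ref{subsec:nbhd}, which can be read from the stress in Lemma~\ref{lem:obs}. It is a $\chi$-obstruction exactly when $\chi$ agrees with $\eps$ on its stabiliser. Now let $C$ be a ring, where $g$ and $h$ rotate through angles $\theta_1$ and $\theta_2$, and write $\chi(g)=e^{i\varphi_1}$ and $\chi(h)=e^{i\varphi_2}$. Equation \eqref{eq:loops} applies with $\bar\chi$ in place of $\eps$. Diagonalising the two rotations shows that $C$ is a $\chi$-obstruction exactly when
\[
\sin\frac{\varphi_1+\theta_1}{2}\,\sin\frac{\varphi_2-\theta_2}{2}=\sin\frac{\varphi_1-\theta_1}{2}\,\sin\frac{\varphi_2+\theta_2}{2}.
\]
Equations of this form also govern the first-order flexibility of regular bicycle polygons \cite{CC}.

\begin{thm}\label{thm:abelian}
Let $\Gamma$ be a finite abelian subgroup of $O(3)$. Let $G$ be a $\Gamma$-symmetric graph with no fixed edges and at least one loop at every vertex. Then $G$ is $\Gamma$-rigid if and only if, for each character $\chi$ of $\Gamma$, it has a tight invariant spanning subgraph with a loop at every vertex and no $\chi$-obstruction.
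\end{thm}

\begin{proof}
As in \cite{ST}, the rigidity matrix splits over $\C$ into one block for each character. Since all orbits are free, each block has one row for each orbit of edges or loops, and $3|V|/|\Gamma|$ columns. Index the blocks so that the row dependences of the $\chi$-block are the $\chi$-stresses. Then $G$ is $\Gamma$-rigid if and only if every block has full column rank.

Suppose that the $\chi$-block has full column rank. Choose one loop orbit at each vertex orbit, and extend these rows to a row basis. The corresponding invariant subgraph has $3|V|$ edges and loops and no non-zero $\chi$-stress. It satisfies Lemma~\ref{lem:orient}(ii), so it is tight, and it has no $\chi$-obstruction.

Conversely, let $H$ be such a subgraph and let $p$ be $\Gamma$-generic. By Lemma~\ref{lem:spread}, $p$ is spread at every vertex of $H$ that is not on a ring. We run the proof of Proposition~\ref{prop:key} on $H$. A vertex of a ring has one loop and two incoming edges from its own orbit, so it is never removed in Step~1. Each ring is therefore a component of $Z$. On a ring we take the normals along its axis. Its bars are orthogonal to the axis, so any stress restricts to a bar stress of the ring. Steps~2 and~3 apply unchanged to the other components of $Z$. Thus a non-zero $\chi$-stress of $(H,p,q)$ restricts to a non-zero bar stress of $Z$, which is again a $\chi$-stress. By Proposition~\ref{prop:classify} this gives a $\chi$-obstruction. Hence there is no such stress, and the $\chi$-block has full column rank for this $q$. The same then holds for $\Gamma$-generic $q$.
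\end{proof}

The subgraph in Theorem~\ref{thm:abelian} may have to depend on $\chi$. It is conjectured in \cite{NSW} that, for a free action of a rotation group in the plane, an infinitesimally rigid symmetric linearly constrained framework always has a spanning symmetric isostatic subframework. Corollary~\ref{cor:rank} proves the analogous statement for the graphs that it covers. The next example shows that the analogue in $\R^3$ is false in general.

\begin{example}
Let $\Gamma$ be generated by a quarter-turn. Let $G_1$ be the complete bipartite graph between two vertex orbits. This is an obstruction of type (d), and it is a $\chi$-obstruction only for the trivial character. Let $G_2$ consist of the two disjoint translates of an octahedron of type (b). These are $\chi$-obstructions only when $\chi$ takes the value $-1$ on the half-turn. Form $G$ by joining $G_1$ to $G_2$ with one edge orbit and adding one loop at every vertex.

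Deleting an edge orbit of either $G_1$ or $G_2$ leaves a tight graph whose only obstructions lie in the other. So $G$ is $\Gamma$-rigid by Theorem~\ref{thm:abelian}. However, a tight invariant spanning subgraph omits just one orbit, so it contains $G_1$ or $G_2$ and is not $\Gamma$-isostatic.
\end{example}

\section{Concluding remarks}\label{sec:final}

For each fixed group, the conditions in Theorems~\ref{thm:main}, \ref{thm:simple} and~\ref{thm:abelian} can be tested in deterministic polynomial time. A bipartite matching algorithm finds the orientation of Lemma~\ref{lem:orient} if there is one. No edge leaves a connected $(d+1)$-regular subgraph in this orientation, so the only candidates for obstructions are the strongly connected components. The proof of Theorem~\ref{thm:abelian} gives an independence test in each block for row sets containing a loop at every vertex, so a basis can be found greedily.

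Theorem~\ref{thm:main} also describes frameworks on symmetric surfaces in sufficiently general position, a case raised in the introduction of \cite{NSW}. Given distinct symmetric joints with one symmetric normal at each, interpolation followed by averaging over $\Gamma$ produces an invariant polynomial that vanishes at the joints and has those normals as its gradients.

Three problems remain open. The first is to extend Theorem~\ref{thm:abelian} to non-abelian groups when obstructions of types (b)--(e) are present. A single edge orbit can then compensate for several obstructions inside one irreducible representation of dimension greater than one.

The second is to allow joints on axes and mirrors. The placement need not be spread at such joints, and there need not be an invariant orientation.

The third, and the most important, is to remove the hypothesis on the loops when $d=3$, and so obtain a symmetric version of \cite{JT}. Further obstructions appear even for a free three-fold rotation. For example, take three copies of $K_4$ permuted by the rotation, and join each vertex to its two images. This graph has $3|V|-6$ edges and no fixed vertices or edges. All bars between the tetrahedra are orthogonal to the axis, so translating one tetrahedron along the axis is a non-trivial infinitesimal motion.

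\end{document}
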